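\documentclass[onecolumn,amsmath,amssymb,eqsecnum]{revtex4}
\begin{document}
\title{A nonlinear no-hair theorem for universes accelerated by quintessence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a cosmic no-hair theorem for the full Einstein equations, without symmetry, coupled to a scalar field with a general positive potential. Apart from regularity, the potential is only required to satisfy $\sup|V_\phi/V|<\sqrt2$ and, where its slope vanishes, $V_{\phi\phi}/V>-4/3$. Neither inequality can be relaxed. Expanding data whose gradients are small on the Hubble scale have a future complete development, which becomes locally homogeneous, isotropic and flat at an explicit rate. In particular, the closed universes with constant equation of state $-1<\omega<-1/3$ and the inverse-power quintessence models are nonlinearly stable.
\end{abstract}

\maketitle

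\section{Introduction}

If the expansion of the universe goes on accelerating forever, one expects every observer to be left in a region which keeps no record of its initial irregularities. For a cosmological constant this expectation is well founded. Wald established it for homogeneous models \cite{Wald}, and Friedrich proved the nonlinear stability of de Sitter space \cite{Fr}. The question is harder when the dark energy is a quintessence field. The Hubble rate may then tend to zero, and since the potential is unknown there is no distinguished solution to perturb.

Gonz\'alez-D\'{\i}az \cite{GD} considered linear perturbations of the closed Friedmann-Robertson-Walker (FRW) universe with $\omega=p/\rho=-2/3$. He concluded that it is stable, and conjectured that universes accelerated by quintessence have no hair. His perturbations obey the fluid relation $\delta p=\omega\,\delta\rho$, whose squared speed of sound is negative. We shall study the conjecture for the scalar field itself, which has a well-posed initial value problem.

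Much has been learned about this problem. For homogeneous spacetimes, Wald's argument has been extended to exponential potentials \cite{KM} and, by Rendall, to decreasing potentials with $V_\phi/V\to0$ \cite{Ren}. Under the weaker condition $\limsup|V_\phi/V|<\sqrt2$ (we set $8\pi G=1$), Rendall proved acceleration of the flat FRW models, and he pointed to their anisotropic and inhomogeneous counterparts as open problems. Without symmetry, the principal results are those of Ringstr\"om. He proved nonlinear stability near a positive nondegenerate minimum of $V$ \cite{R08}, and for the exact exponentials $V_0e^{-\lambda\phi}$ with $0<\lambda<\sqrt2$ \cite{R09}, a discrete set of which had been treated by Heinzle and Rendall \cite{HR}. Later work has added a Maxwell field \cite{LI}, covered other backgrounds which approach de Sitter space \cite{AMV,Fou}, and reached some decelerating exponentials on the torus \cite{Ber}. As far as we know, all the available nonlinear theorems for an accelerating scalar field need either a de Sitter limit or an exactly exponential potential. They leave out the inverse powers \cite{RP}, intermediate inflation \cite{Bar}, maxima of the potential, and the model of Ref.~\cite{GD}.

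In this paper we remove that restriction. We prove future completeness and loss of hair for every regular positive potential such that $\sup|V_\phi/V|<\sqrt2$ and $V_{\phi\phi}/V>-4/3$ where the slope vanishes. The second condition is automatic for monotonic potentials, and $V_\phi/V$ need not have a limit. The data need not be close to any one homogeneous solution. Their gradients must be small on the Hubble scale, but the shear and the kinetic energy may dominate initially, and the field may vary across space by any amount. We also find the rate of decay, and show that both conditions on $V$ are sharp.

The guiding picture is the familiar one in which each Hubble region evolves as a separate universe \cite{MSS,SB}. To justify it we use the symmetric hyperbolic form of the synchronous gauge found by Fournodavlos and Smulevici \cite{FS}. We combine ordinary differential equations for low derivatives with a crude energy estimate for high ones, as in the study of big bang singularities \cite{FRS}. The high derivatives are damped by an outgoing flow, as in the study of self-similar blowup \cite{MRRS}. What allows a general potential is that we expand about the true solution on each world line, and that we have a bound for the scalar mode which is uniform over all homogeneous histories.

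The paper is organized as follows. In Sec.~II we describe the potentials and their FRW spacetimes, and derive the uniform bound. In Sec.~III we estimate the nonlinear perturbations and arrive at the no-hair theorem, which is stated in Sec.~III\,C. Its applications and its sharpness are discussed in Sec.~III\,D. We conclude in Sec.~IV.

\section{The homogeneous spacetimes of quintessence}

In four dimensions the field equations are
\begin{equation}
{}^{(4)}\!R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+Vg_{\mu\nu},\qquad \Box\phi=V_\phi . \label{ein}
\end{equation}
We take $V$ to be smooth on the real line and regular, in the sense that
\begin{equation}
V>0,\qquad |d^jV/d\phi^j|\le C_jV\quad(j\ge1). \label{reg}
\end{equation}
Potentials given only on an interval are dealt with in Sec.~III\,D. In terms of the slope $L=-V_\phi/V$, our two conditions are
\begin{equation}
\lambda\equiv\sup|L|<\sqrt2,\qquad
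\eta\equiv\lim_{z\to0^+}\ \inf_{|L(\phi)|\le z}\frac{V_{\phi\phi}}{V}>-\frac43, \label{cond}
\end{equation}
where the infimum over the empty set is $+\infty$. Let $s=0$ if $\eta\ge0$, and otherwise let $s$ be the positive root of $s(s+3)=-3\eta$. Conditions \eqref{cond} say exactly that
\begin{equation}
\kappa_V=\min\left(1-\lambda^2/2,\ 1-s\right) \label{kV}
\end{equation}
is positive. This number will be the rate at which hair is lost.

If $V$ is nonincreasing, then $0\le L(\phi+z)\le L+L_\phi z+Cz^2$ for all $z$, whence $L_\phi^2\le4CL$. Since $V_{\phi\phi}/V=L^2-L_\phi$, we get $s=0$. For a monotonic potential only the first condition has to be checked.

Let us see that the closed universes with constant $\omega\in(-1,-1/3)$ belong to this class. Put $\lambda^2=3(1+\omega)$ and $\beta=1-\lambda^2/2$. Their density is $\rho=3a_0^{-2}(a/a_0)^{-\lambda^2}$, and the Friedmann equation reads $\dot a^2=(a/a_0)^{2\beta}-1$. Integrating $\dot\phi^2=(1+\omega)\rho$ and using $V=(1-\omega)\rho/2$, we find
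\begin{equation}
\left(\frac a{a_0}\right)^\beta=\cosh\frac{\beta\phi}\lambda,\qquad
V=\frac{3-\lambda^2/2}{a_0^2}\left(\cosh\frac{\beta\phi}{\lambda}\right)^{-\lambda^2/\beta}. \label{closed}
\end{equation}
Thus $L=\lambda\tanh(\beta\phi/\lambda)$ and $\eta=-\beta>-1$, so that \eqref{reg} and \eqref{cond} hold. For $\omega=-2/3$ this is the universe of Ref.~\cite{GD}, with $a=a_0+t^2/(4a_0)$ and $V=\frac52a_0^{-2}\cosh^{-2}(\phi/2)$.

We now take any potential in the class and consider its expanding flat FRW solutions. Let a prime denote the derivative with respect to $\tau=\ln a$, and put $u=\dot\phi/H$ and $\nu=1+\dot H/H^2$. Then
\begin{equation}
\phi'=u,\qquad u'=-(3-u^2/2)(u-L),\qquad \nu=1-u^2/2. \label{flat}
\end{equation}
For the rest of the paper we fix $\kappa\in(0,\kappa_V)$ and set $\delta=(\kappa_V-\kappa)/5$. The region $1-u^2/2\ge\kappa+4\delta$ is invariant to the future, because $|u|>\lambda$ on its boundary. We restrict attention to it.

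The gradient of the scalar field will turn out to be governed by
\begin{equation}
f''+3f'+mf=0,\qquad m=\frac{V_{\phi\phi}+uV_\phi/2}{H^2}
=\left(3-\frac{u^2}2\right)\left(\frac{V_{\phi\phi}}V-\frac{uL}2\right). \label{mode}
\end{equation}
Let $\Phi(\tau_2,\tau_1)$ be the matrix which carries $(f,f')$ from $\tau_1$ to $\tau_2\ge\tau_1$. We shall show that
\begin{equation}
\|\Phi(\tau_2,\tau_1)\|\le C\,G(\tau_2,\tau_1),\qquad
G(\tau_2,\tau_1)=\exp\int_{\tau_1}^{\tau_2}(\nu-\kappa-2\delta)\,d\tau, \label{Phi}
\end{equation}
with one constant for all solutions in the region. Note that the integrand is positive.

Differentiating $\ddot\phi+3H\dot\phi+V_\phi=0$ and using $\dot H=-\dot\phi^2/2$, one sees that $f=\dot\phi$ solves \eqref{mode}. For this solution $(f,f')=Hv$, where
\[v=\big(u,\ (3-u^2/2)L-3u\big)\]
is bounded. We call an interval slow if $|v|\le\zeta$ throughout it, $\zeta$ being a small constant.

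On a slow interval $u$, $L$, $u'$ and $m'$ are all $O(\zeta)$. By the definition of $s$, we can take $\zeta$ so small that $m\ge-s(s+3)-\delta$ and $\nu\ge1-\delta$ there. Put $f=e^{(s+2\delta)\tau}g$. Then $g''+c_1g'+Mg=0$, where $c_1=3+2s+4\delta$ and $M=m+(s+2\delta)(s+2\delta+3)\ge5\delta$. Hence
\begin{equation}
\left[g'^2+c_1gg'+(c_1^2/2+M)g^2\right]'=-c_1g'^2-(c_1M-m')g^2\le0
\end{equation}
for small $\zeta$, which we now fix. The bracket is uniformly equivalent to $g^2+g'^2$, and $s+2\delta\le1-\kappa-3\delta\le\nu-\kappa-2\delta$. This proves \eqref{Phi} on slow intervals.

A solution may enter and leave the slow regime many times, and we must avoid paying a constant factor at each passage. After removing a slow interval from each end, we may suppose that $|v|\ge\zeta$ at $\tau_1$ and at $\tau_2$. Let $\sigma_0=\tau_1$, and let $\sigma_{n+1}$ be the first time not earlier than $\min(\sigma_n+1,\tau_2)$ at which $|v|\ge\zeta$. The sequence ends at some $\sigma_J=\tau_2$, and $\sigma_n-\sigma_0\ge n$ for $n<J$. Each step consists of an interval of length at most one, possibly followed by a slow interval. As $m$ is bounded, $\|\Phi(\sigma_{n+1},\sigma_n)\|\le CG(\sigma_{n+1},\sigma_n)$.

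At each $\sigma_n$ choose a positively oriented orthonormal basis whose first vector is $v/|v|$. In these bases the propagators are upper triangular. Since $\det\Phi(\sigma_j,\sigma_i)=e^{-3(\sigma_j-\sigma_i)}$ and $-1\le H'/H\le0$, the diagonal entries obey, for $j\ge i$,
\[
\alpha_1(j,i)=\frac{(H|v|)(\sigma_j)}{(H|v|)(\sigma_i)}\le C,\qquad
\alpha_2(j,i)=\frac{e^{-3(\sigma_j-\sigma_i)}}{\alpha_1(j,i)}\le Ce^{-2(\sigma_j-\sigma_i)} .
\]
On multiplying the triangular matrices, we find that the modulus of the remaining entry of $\Phi(\tau_2,\tau_1)$ is at most
\[
\sum_{n<J}\alpha_1(J,n+1)\,\|\Phi(\sigma_{n+1},\sigma_n)\|\,\alpha_2(n,0)
\le C\,G(\tau_2,\tau_1)\sum_{n\ge0}e^{-2n}.
\]
This completes the proof of \eqref{Phi}.

\section{Nonlinear cosmological perturbations}

Let $S$ be a compact three-manifold without boundary. Initial data consist of a metric $h$, a second fundamental form $K$, and functions $\phi$ and $\Pi=\dot\phi$, all smooth and satisfying the constraints. We shall use the standard facts that such data have a unique maximal globally hyperbolic development, and that on compact time intervals the solution depends continuously on the data, and smoothly on parameters \cite{Rbook}.

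We work in the synchronous gauge $g=-dt^2+h_t$. Let $e_i$ be an orthonormal spatial frame, parallel along the normal geodesics, so that $[\partial_t,e_i]=-K_{ij}e_j$. We write $\nabla$, $R_{ij}$ and $R$ for the connection and curvatures of $h_t$, and put
\[\theta=K_{ii},\qquad \psi_i=e_i\phi,\qquad h(\nabla_{e_i}e_j,e_k)=\epsilon_{jkl}B_{il}.\]
A star will denote a product, with constant coefficients, whose exact form is immaterial. In frame components, Eqs.~\eqref{ein} give
\begin{gather}
\dot K_{ij}+\theta K_{ij}+R_{ij}=\psi_i\psi_j+V\delta_{ij}, \label{K}\\
R+\theta^2-|K|^2=\Pi^2+|\psi|^2+2V,\qquad \nabla_jK_{ji}-\nabla_i\theta=\Pi\psi_i, \label{con}\\
\dot\Pi+\theta\Pi+V_\phi=\Delta\phi=e_i\psi_i+B*\psi,\qquad \dot\psi_i=e_i\Pi-K_{ij}\psi_j . \label{sc}
\end{gather}
Commuting the covariant derivatives along $\partial_t$ and $e_i$ and using the Codazzi equation, we also have
\begin{equation}
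\dot B_{ij}=\epsilon_{jab}\nabla_aK_{bi}-K_{il}B_{lj}. \label{B}
\end{equation}

As in Ref.~\cite{FS}, the constraints bring these equations to a symmetric form. From $R_{bj}=\epsilon_{jal}(e_aB_{bl}-e_bB_{al})+B*B$ we obtain $R_{ij}-\frac12R\delta_{ij}=\epsilon_{iab}e_aB_{bj}+B*B$. The momentum constraint says that $\epsilon_{iab}\nabla_aK_{bj}-\epsilon_{jab}\nabla_aK_{bi}=\epsilon_{ijl}\Pi\psi_l$. Therefore
\begin{equation}
\begin{aligned}
\dot K_{ij}+\epsilon_{iab}e_aB_{bj}&=-\theta K_{ij}+\psi_i\psi_j
+\tfrac12\left(\theta^2-|K|^2-\Pi^2-|\psi|^2\right)\delta_{ij}+B*B,\\
\dot B_{ij}-\epsilon_{iab}e_aK_{bj}&=-\epsilon_{ijl}\Pi\psi_l+K*B .
\end{aligned}\label{max}
\end{equation}
For each $j$ the left sides have the form of Maxwell's equations. We only apply \eqref{K}--\eqref{max} to actual solutions of \eqref{ein}, so we may use whichever form is convenient.

The inhomogeneity of data with $H=\theta/3>0$ will be measured by
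\begin{equation}
\varepsilon=\max_S\sum_{j=1}^{N+1}\left[\frac{|\nabla^j\phi|}{H^j}
+\frac{|\nabla^j\Pi|+|\nabla^jK|+|\nabla^{j-1}{\rm Ric}|}{H^{j+1}}\right], \label{eps}
\end{equation}
where $N\ge6$ is an integer to be chosen. We assume that $\varepsilon$ is small and that initially $V\ge\Omega_*H^2$, where $\Omega_*\in(0,2]$ is an arbitrary fixed number. In what follows, constants $C$ and those implied by $O(\cdot)$ depend only on $V$, $\kappa$ and $\Omega_*$, unless we say otherwise. Constants $C_N$ may also depend on $N$. We shall choose in turn $N$, a large radius $\ell$, a small number $\varepsilon_1$, and the bound on $\varepsilon$.

\subsection{Evolution along a world line}

Suppose that the solution is smooth on $[0,T)\times S$, and fix $P\in S$. In this subsection and the next, $H(t)$ is the value of $\theta/3$ on the normal geodesic through $P$. On that line we define
\[
\tau=\int_0^tH\,dt,\qquad \nu=1+\frac{\dot H}{H^2},\qquad \Omega=\frac V{H^2},\qquad
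r=\frac{|{\rm Ric}|+|\psi|^2+|\Delta\phi|}{H^2}.
\]
On and near the line we put $(k,b,u,w)=(K,B,\Pi,\psi)/H(t)$, and we call $\Sigma$ the trace-free part of $k$. Let us assume for the moment that, on some initial interval,
\begin{equation}
H>0,\qquad r\le\varepsilon_1e^{-\kappa\tau}. \label{boot1}
\end{equation}
On the line, Eqs.~\eqref{K}--\eqref{sc} become
\begin{gather}
u^2+|\Sigma|^2+2\Omega=6+O(r),\qquad \nu=\Omega-2+O(r), \label{line1}\\
u'=-\Omega(u-L)+O(r),\qquad \Sigma'=-(2+\nu)\Sigma+O(r),\qquad
\Omega'/\Omega=6-2\Omega-Lu+O(r). \label{line2}
\end{gather}
In particular $u$, $\Sigma$, $\Omega$ and $\nu$ are bounded. When $\Omega\le2$, the number $z=6-2\Omega$ is at least $2$, and
\[\Omega'/\Omega\ge z-\lambda\sqrt z-Cr\ge\sqrt2(\sqrt2-\lambda)-C\varepsilon_1>0 .\]
Hence $\Omega\ge\Omega_*$ at all times. With $c=\frac12\min(\Omega_*,\kappa)$, integration of \eqref{line2} now gives
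\begin{equation}
|\Sigma|\le Ce^{-c\tau},\qquad |u|\le\lambda+Ce^{-c\tau},\qquad \nu=1-u^2/2+O(e^{-c\tau}). \label{wald}
\end{equation}
So there is a time $\tau_*$, depending only on $V,\kappa,\Omega_*$, after which both $\nu$ and $1-u^2/2$ exceed $\kappa+4\delta$. Since $-Cr\le1-\nu\le4$, we also have
\begin{equation}
\frac{H(0)}{1+4H(0)t}\le H\le H(0)\exp\left(C\int_0^\tau r\,d\tau\right). \label{Hb}
\end{equation}
If $V$ is nonincreasing, \eqref{line2} yields $u\ge-Ce^{-c\tau}$, and so
\begin{equation}
\phi(\tau)\ge\phi(0)-C. \label{trap}
\end{equation}

Next put $\gamma=\max(\nu-\kappa,4\delta)$, which equals $\nu-\kappa$ after $\tau_*$. Let $\Psi$ be the propagator of
\begin{equation}
f'+\gamma f=p,\qquad p'+\gamma p=-3p-mf, \label{damp}
\end{equation}
where $m=(V_{\phi\phi}+uV_\phi/2)/H^2$ is evaluated on the line. For the exact flat solutions of Sec.~II, Eq.~\eqref{Phi} bounds this propagator by $Ce^{-2\delta(\tau_2-\tau_1)}$. Choose a length of time $T_0$ for which that bound is $1/4$.

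On our line, \eqref{flat} and the last expression for $m$ in \eqref{mode} hold with errors $O(e^{-c\tau})$. By \eqref{reg}, their right sides are uniformly Lipschitz in $(\phi,u)$ for bounded $u$. On any interval $[\tau,\tau+T_0]$ with $\tau\ge\tau_*$, compare with the flat solution which has the same $(\phi,u)$ at $\tau$. By Gronwall's inequality the two propagators differ by $O(e^{-c\tau_*})$. After enlarging $\tau_*$ we thus have $\|\Psi(\tau+T_0,\tau)\|\le1/2$, and hence
\begin{equation}
\|\Psi(\tau_2,\tau_1)\|\le C\,2^{-(\tau_2-\tau_1)/T_0},\qquad \tau_2\ge\tau_1\ge\tau_*. \label{Psi}
\end{equation}

\subsection{Spatial gradients}

To justify \eqref{boot1} we need to control a neighborhood of the line. Pull the data back to the ball $|x|\le1$ by $x\mapsto\exp_P(\ell x/H(0))$, and choose the initial frame to be parallel along the rays. For small $\varepsilon$ this map is an immersion, which is all we need. Keep $x$ constant along the normal geodesics, and define
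\begin{equation}
y=x\exp\int_0^\tau\gamma\,d\tau,\qquad \mu=\frac1\ell\exp\int_0^\tau(\gamma-\nu)\,d\tau,\qquad
e_i=H\mu E_i^a\,\partial_a ,
\end{equation}
where $\partial_a=\partial/\partial y^a$. We shall work in the tube $|y|\le1$, whose width is about $1/\mu$ Hubble radii. The derivative with respect to $\tau$ at fixed $x$ is $D=\partial_\tau+\gamma y^a\partial_a$, and the frame obeys
\begin{equation}
DE=(1-k)E. \label{E}
\end{equation}
At the center $k-1=\Sigma$ is integrable in $\tau$. From this and the definition of $\gamma$,
\begin{equation}
|E(\tau,0)|\le C,\qquad \mu\le C\ell^{-1}e^{-\kappa\tau}. \label{mu}
\end{equation}

Collect the unknowns into $U=(k,b,u,w,\phi,E)$, and let
\begin{equation}
X(\tau)=\|\partial U\|_{H^{N-1}(|y|\le1)}+|b(\tau,0)|+|w(\tau,0)|,\qquad \bar X(\tau)=\sup_{[0,\tau]}X .
\end{equation}
Initially $X(0)\le C_{N,\ell}\,\varepsilon$. Indeed, $|\nabla\theta^{-1}|\le C\varepsilon$, so $\theta$ is nearly constant on the initial ball. In units of its radius, the curvature and its first $N$ derivatives are therefore at most $C_{N,\ell}\,\varepsilon$. Integrating the structure equations along the rays gives the same bound for $b$ and $E-1$ in $C^N$. The bound for the remaining components of $\partial U$ then follows from \eqref{eps}, since $k$ and $u$ are bounded by the Hamiltonian constraint.

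Our second provisional assumption is
\begin{equation}
X\le\varepsilon_1 . \label{boot2}
\end{equation}
By Sobolev's inequality, $U-U(\tau,0)$, $\partial U$, $\partial^2U$, $b$ and $w$ are all $O(X)$ in the ball.

We begin with the highest derivatives. Equations \eqref{sc}, \eqref{max}, \eqref{E} and $D\phi=u$ form a system
\begin{equation}
DU+\mu E_i^aA^i\partial_aU=F(\tau,U), \label{sys}
\end{equation}
with constant symmetric matrices $A^i$. The function $F$ consists of the term $V_\phi(\phi)/H^2$ and of polynomials in $(k,b,u,w,E)$ with bounded coefficients. By \eqref{reg}, each of its derivatives with respect to $U$ is bounded in the tube. If $Z$ is a spatial derivative of $U$ of order $N$, the relation $\partial_aD=(D+\gamma)\partial_a$ gives
\[(D+N\gamma)Z+\mu E_i^aA^i\partial_aZ=F_UZ+{\cal R}.\]
Each term of ${\cal R}$ contains at least two derivatives of $U$ as factors. Their orders are at most $N$ and add up to at most $N+1$. All factors but one thus have order at most $N-2$ and can be estimated pointwise, so $\|{\cal R}\|_{L^2}\le C_NX^2$. Multiplying by $Z$ and integrating over the ball, we obtain
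\begin{equation}
\frac d{d\tau}\|Z\|_{L^2}^2\le[C-(2N-3)\gamma]\,\|Z\|_{L^2}^2+C_NX^2\|Z\|_{L^2}
-\oint_{|y|=1}Z\cdot(\gamma+\mu y^aE_i^aA^i)Z . \label{en}
\end{equation}
Recall that $\gamma\ge4\delta$. By \eqref{mu}, the boundary integral is nonnegative when $\ell$ is large. We now fix $N$ so that the square bracket is at most $-2$. Then
\begin{equation}
\|\partial^NU\|_{L^2}\le C_N\left[X(0)+\varepsilon_1\bar X\right]. \label{top}
\end{equation}

We turn to the first derivatives. Here we can afford to lose a derivative, so we use \eqref{K}--\eqref{B} in place of \eqref{max}. The trace part of $K$ contributes no connection terms to $\nabla K$, and hence
\begin{equation}
\begin{aligned}
Db&=-\nu b+(k-1)*b+\mu E*\partial k,\\
Dw&=-\nu w+(k-1)*w+\mu E*\partial u,\\
D\Sigma&=(1-\nu-{\rm tr}\,k)\Sigma+\mu E*\partial b+b*b+w*w,\\
Du&=(1-\nu-{\rm tr}\,k)u-V_\phi/H^2+\mu E*\partial w+b*w,\\
\tfrac23({\rm tr}\,k)^2&=|\Sigma|^2+u^2+|w|^2+2V/H^2+\mu E*\partial b+b*b .
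\end{aligned}\label{low}
\end{equation}
We differentiate these equations and \eqref{E} once, and replace the coefficients by their values at the center, where ${\rm tr}\,k=3$. Write $f=\partial\phi$ and $p=\partial u$, and let $\simeq$ denote equality up to
\[O\left(e^{-c\tau}|\partial U|+(\varepsilon_1+\ell^{-1})X\right).\]
Using \eqref{wald} and \eqref{mu}, we find
\begin{gather}
(D+\gamma+\nu)\,\partial(b,w)\simeq0,\qquad (D+\gamma+2+\nu)\,\partial\Sigma\simeq0, \label{d1}\\
(D+\gamma)f=p,\qquad (D+\gamma)p\simeq-(2+\nu)p-u\,\partial\,{\rm tr}\,k-V_{\phi\phi}f/H^2, \label{d2}\\
\partial\,{\rm tr}\,k\simeq\tfrac12\left(up+V_\phi f/H^2\right),\qquad (D+\gamma)\,\partial E\simeq-(\partial k)E . \label{d3}
\end{gather}
Insert the first relation of \eqref{d3} in \eqref{d2}. Since $2+\nu+u^2/2=3+O(e^{-c\tau})$, the result is $(D+\gamma)p\simeq-3p-mf$. The pair $(f,p)$ therefore obeys \eqref{damp} up to the stated error.

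We integrate along the lines of constant $x$, which remain in the tube when followed to the past. After $\tau_*$ the propagators for $\partial b$, $\partial w$ and $\partial\Sigma$ decay exponentially, and by \eqref{Psi} so does that for $(f,p)$. Once these quantities are bounded, \eqref{d3} bounds first $\partial\,{\rm tr}\,k$ and then $\partial E$. If $Y(\tau)$ is the supremum of $|\partial U|$ in the tube up to time $\tau$, we conclude that for $\tau\ge\tau_*$
\[Y(\tau)\le CY(\tau_*)+Ce^{-c\tau_*}Y(\tau)+C(\varepsilon_1+\ell^{-1})\bar X(\tau).\]
The constant does not grow when $\tau_*$ is increased, so a last enlargement of $\tau_*$ absorbs the second term. On the fixed interval $[0,\tau_*]$ we apply Gronwall's inequality to $D\partial U=O(|\partial U|+\mu X)$. At all times, then,
\begin{equation}
Y\le C\left[X(0)+(\varepsilon_1+\ell^{-1})\bar X\right]. \label{first}
\end{equation}
At the center, where $k-1$ is integrable and eventually $\nu\ge\kappa+4\delta$, the first two equations of \eqref{low} give
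\begin{equation}
|b(\tau,0)|+|w(\tau,0)|\le Ce^{-\kappa\tau}\left[X(0)+\ell^{-1}\bar X\right]. \label{zero}
\end{equation}

The intermediate derivatives are controlled by the interpolation inequality $\|\partial U\|_{H^{N-1}}\le C_N(Y+\|\partial^NU\|_{L^2})$. Adding \eqref{top}, \eqref{first} and \eqref{zero}, we obtain
\[\bar X\le C_N\left[X(0)+(\varepsilon_1+\ell^{-1})\bar X\right].\]
We fix $\ell$ large and $\varepsilon_1$ small enough to absorb the last term, and from now on let $C$ depend on these choices. Thus
\begin{equation}
X\le C\varepsilon . \label{X}
\end{equation}

It remains to recover \eqref{boot1}. At $y=0$, the derivative of the first equation of \eqref{low} reads
\[(\partial b)'=-(\nu+\gamma)\partial b+\Sigma*\partial b+O\big(X(|b|+\mu)\big),\]
and $\partial w$ obeys the analogous equation. By \eqref{mu}, \eqref{zero} and \eqref{X}, both are $O(\varepsilon e^{-\kappa\tau})$ there. Consequently
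\begin{equation}
r\le C\left[\mu(|\partial b|+|\partial w|)+|b|^2+|w|^2\right]_{y=0}\le C\varepsilon e^{-2\kappa\tau}. \label{r}
\end{equation}
For small $\varepsilon$, Eqs.~\eqref{Hb}, \eqref{X} and \eqref{r} strictly improve the assumptions \eqref{boot1} and \eqref{boot2}, which hold strictly at $t=0$. By continuity, all our estimates are valid on the whole of $[0,T)$, with constants independent of $P$ and $T$.

\subsection{No-hair theorem}

We can now show that the synchronous solution exists forever. Suppose that the maximal $T$ were finite. By \eqref{Hb} $\tau$ would stay bounded, so each tube would contain a fixed comoving neighborhood of its central line. Apply the argument leading to \eqref{en} to derivatives of order $n>N$. In each term of ${\cal R}$, all factors but one have order at most $n-3$, and they are bounded by the norm of order $n-1$. The energy inequality is thus linear in the norm of order $n$, and by induction all spatial derivatives stay bounded. The field equations then bound the time derivatives, and the frame cannot degenerate because $K$ is bounded. Hence the solution extends smoothly to $t=T$. Local existence for the data on this compact slice continues it further in synchronous form, which is a contradiction.

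Next we obtain the rates. Since eventually $2+\nu>2>2\kappa$, Eqs.~\eqref{line2} and \eqref{r} give $|\Sigma|\le C(\varepsilon+|\Sigma(0)|)e^{-2\kappa\tau}$ on the line. The third equation of \eqref{low} gives there
\[(\partial\Sigma)'=-(2+\nu+\gamma)\partial\Sigma+O\big(X(|\Sigma|+|b|+|w|+\mu)\big),\]
so that $\partial\Sigma=O(\varepsilon e^{-\kappa\tau})$. The covariant derivative of the trace-free part of $K$ is $H^2(\mu E*\partial\Sigma+b*\Sigma)$, which is therefore $O(\varepsilon H^2e^{-2\kappa\tau})$. The symmetrized curl of that trace-free part is the magnetic part of the Weyl tensor $W$. The electric part is the trace-free part of $R_{ij}+\theta K_{ij}-K_{il}K_{lj}-\frac12\psi_i\psi_j$, which is $O(H^2(r+|\Sigma|))$. The gradients of $\phi$, $\Pi$ and $\theta$ are bounded by \eqref{mu}, \eqref{zero} and \eqref{X}.

Finally, \eqref{Hb} shows that $\tau\to\infty$ uniformly on $S$, so $K$ is positive definite after some time. Along a causal geodesic with affine parameter $\xi$ we then have $d^2t/d\xi^2=-K(dx/d\xi,dx/d\xi)\le0$, and $t$ grows at most linearly in $\xi$. As $S$ is compact, a future inextendible causal curve reaches every later value of $t$. Hence $\xi$ is unbounded. Being future complete, our solution admits no extension to the future. We have proved the following.

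\medskip
\noindent{\bf No-hair theorem.} {\it Let $V$ satisfy \eqref{reg} and \eqref{cond}, let $0<\kappa<\kappa_V$, and let $0<\Omega_*\le2$. There are an integer $N$ and positive constants $\varepsilon_0,c,C$, depending only on $V$, $\kappa$ and $\Omega_*$, with the following property. Take smooth initial data on any closed three-manifold $S$ such that $H=\theta/3>0$, $V\ge\Omega_*H^2$, and the quantity \eqref{eps} satisfies $\varepsilon\le\varepsilon_0$. Then the future of $S$ in the maximal development is $[0,\infty)\times S$ with metric $-dt^2+h_t$, and it is future causally geodesically complete. The local scale factor $a=\exp\int_0^tH\,dt$ tends to infinity uniformly, and at every point}
\begin{gather}
\frac{|\nabla\phi|}H+\frac{|\nabla\Pi|+|\nabla K|}{H^2}\le C\varepsilon\,a^{-\kappa},\qquad
\frac{|{\rm Ric}(h_t)|}{H^2}\le C\varepsilon\,a^{-2\kappa}, \label{T1}\\
|\Sigma|+\frac{|W|}{H^2}\le C\left(\varepsilon+|\Sigma|_{t=0}\right)a^{-2\kappa},\qquad
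\frac{\ddot a}{aH^2}\ge1-\frac{\lambda^2}2-Ca^{-c}. \label{T2}
\end{gather}
{\it Here $\Sigma=K/H-h_t$, and norms are taken in an orthonormal frame adapted to the slices.}
\medskip

The estimates are local. Suppose that the hypotheses hold only on an embedded closed geodesic ball of radius $\ell/H(P)$ about $P$. For large $\ell$ the wall $|y|=1$ is spacelike, since $\mu|E|<\gamma$, so the part of the tube after any of its sections lies in the domain of dependence of that section. To continue the solution, one extends the data on a section smoothly and solves the harmonically reduced equations, which yield a solution of \eqref{ein} in that domain. It follows that the normal geodesic through $P$ is future complete and obeys \eqref{T1} and \eqref{T2}, whatever happens elsewhere.

\subsection{Stable models and sharpness of the conditions}

The hypotheses on the data, taken with strict inequalities, are open. By continuous dependence, any spatially compact solution which has one slice satisfying them is nonlinearly stable to the future. By this we mean that all data sufficiently close to its own, in a $C^n$ norm of sufficiently high order, have future complete developments which obey \eqref{T1} and \eqref{T2} from some slice on.

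Moreover, only the values of $\phi$ which are actually reached matter. Suppose that \eqref{reg} and $0\le L\le\lambda<\sqrt2$ hold only for large $\phi$. Replace $L$ by $L\circ\chi$, where $\chi$ is smooth and nondecreasing, takes values in that range, equals $\phi$ for large $\phi$, and is constant for small $\phi$. The new potential is monotonic and belongs to our class. By \eqref{trap}, solutions which start at large enough $\phi$ never see the change. We thus obtain the following results.

\noindent(i) {\it Closed universes with constant $\omega\in(-1,-1/3)$.} On the solutions \eqref{closed} we have $\phi\to\infty$, $V/H^2>2$ and $\varepsilon\propto\dot a^{-2}\to0$. They are therefore nonlinearly stable, for perturbations made on any slice, including the throat $a=a_0$. The modified potential has $s=0$, so any $\kappa<\beta=-(1+3\omega)/2$ is allowed. For $\omega=-2/3$, the shear and the spatial and Weyl curvatures decay in Hubble units like $a^{-q}$ for every $q<1$.

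\noindent(ii) {\it Runaway potentials.} Let $V$ be regular and nonincreasing for large $\phi$, with $\limsup L<\sqrt2$. An expanding flat FRW or Bianchi I solution on the torus has $\varepsilon=0$. If $\phi\to\infty$, its $\Omega$ is bounded below at late times by Sec.~III\,A. Every such solution is therefore nonlinearly stable. This covers the inverse powers $\phi^{-n}$ and the potentials $\exp(-\phi^{n})$ with $0<n<1$, for which any $\kappa<1$ is allowed. It also covers potentials whose slope oscillates forever.

\noindent(iii) {\it Large variations of the field.} On a flat torus take any periodic profile $\phi(x)$, a constant $H_c>0$, and
\begin{equation}
\Pi=0,\qquad K={\rm diag}(K_1,H_c,H_c),\qquad K_1=\frac{\phi_x^2+2V-2H_c^2}{4H_c}. \label{data}
\end{equation}
These data solve the constraints \eqref{con} and have $\theta>0$. Stretching the profile and its period makes $\varepsilon$ as small as we please, while $V/H^2$ stays bounded below. The theorem thus applies to profiles of any amplitude. They may straddle a maximum of $V$, so that different regions roll towards different final states.

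We finally show that neither condition in \eqref{cond} can be relaxed. Take $V=V_0e^{-\sqrt2\phi}$, and closed FRW data with $u=\sqrt2$ and arbitrarily small curvature. If \eqref{T1} held with some $\kappa>0$, then $r$ would be small and would decay exponentially in $\tau$. By \eqref{line1} and \eqref{line2}, so would $u-\sqrt2$ and $\nu$. Since $\nu=(\ln aH)'$, the product $aH$ would have a finite limit. This contradicts the decay of $r\propto(aH)^{-2}$. For $\lambda<\sqrt2$, the solutions \eqref{closed} have $|{\rm Ric}|/H^2\sim a^{-2\beta}$, so the first entry of \eqref{kV} cannot be increased.

Now let $\phi_c$ be a maximum of any smooth positive potential, and define $s>0$ by $3V_{\phi\phi}/V=-s(s+3)$ there. Use the data \eqref{data} with $3H_c^2=V(\phi_c)$ and $\phi=\phi_c+A\sin(nH_cx)$, where $0<n^2<s(s+3)$. Then $\varepsilon=O(A)$, and $A=0$ gives de Sitter space. The derivative of $\phi$ with respect to $A$ at $A=0$ is $f(\tau)\sin(nH_cx)$, where
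\begin{equation}
f''+3f'+\left[n^2e^{-2\tau}-s(s+3)\right]f=0,\qquad f(0)=1,\quad f'(0)=0 .
\end{equation}
As $(e^{3\tau}f')'>0$ while $f>0$, this function increases. Of the two possible asymptotic forms, $e^{s\tau}$ and $e^{-(s+3)\tau}$, it must have the first. On the other hand, dividing \eqref{T1} by $A$ and letting $A\to0$ gives $fe^{-\tau}\le Ce^{-\kappa\tau}$. Hence $\kappa\le1-s$. The second entry of \eqref{kV} is therefore optimal as well, and \eqref{T1} fails for every $\kappa>0$ when $V_{\phi\phi}/V\le-4/3$ at a critical point.

The number $4/3$ is known from the theory of thick domain walls. It is the threshold for the existence of walls of fixed width in de Sitter space \cite{BV}, and for the linear instability of the false vacuum to their formation \cite{BCG}. Our theorem supplies the nonlinear statement on the other side of the threshold, where every sufficiently thick wall is stretched away.

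\section{Conclusions}

We have proved the no-hair conjecture of Ref.~\cite{GD} for the full Einstein-scalar equations, for data with small gradients on the Hubble scale and for every regular potential obeying \eqref{cond}. Neither a de Sitter limit nor a scaling solution is needed. Each observer comes to see a flat, isotropic, accelerating universe, although different observers may see different ones. The decay is governed by the number \eqref{kV}, whose two entries describe the dilution of spatial curvature and the stretching of the field near a maximum of the potential. The closed model with $\omega=-2/3$ and the inverse-power models are particular cases.

Some smallness of the data is unavoidable, since closed universes can recollapse, and we have not tried to optimize $N$ or $\varepsilon_0$. We have worked in four dimensions, with no matter other than the scalar field. For their special potentials, Refs.~\cite{R08,R09} give more detailed asymptotics and also treat higher dimensions. Our sharpness results show that the decay estimates fail at the two thresholds, but they do not determine the final state there. That question, and the inclusion of ordinary matter, are left for future work.

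\end{document}
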